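\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cT{{\mathcal T}}
\def\tA{{\widetilde A}}
\def\Gab{\Gamma_{\rm ab}}
\def\Etor{E_{\rm tor}}
\def\Hom{{\rm Hom}}
\def\eps{\varepsilon}
\newcommand{\cf}{{\it cf.\/}\ }
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\EndProof}{\par\noindent$\diamond$\medskip}

\begin{document}

\title{Triangle buildings, abelianization, and torsion in the
$K$--theory of boundary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
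An $\tA_2$ group $\Gamma$ acts simply transitively on the vertices of a
triangle building of order $q$, and its action on the boundary $\Omega$
defines a ${\rm C}^*$--algebra ${\rm C}(\Omega)\rtimes\Gamma$ which is
classified by $K$--theory. In 2000, on the basis of machine
computations, Robertson and Steger predicted that a prime $\ell\neq 3$
occurs in the torsion of $K_0/\langle[1]\rangle$ precisely when it
divides the order of the abelianization $\Gab$. We prove this for every
$\tA_2$ group, linear or exotic, with or without torsion. The proof
rests on an exact sequence which expresses $K_0$ in terms of the second
cohomology of the quotient complex and of two finite groups attached to
the minimal boundaries. For Singer invariant triangle presentations we
show that the torsion of $K_0/\langle[1]\rangle$ is $\Gab\oplus\Gab$
away from $3(q-1)$, and that $[1]$ has the expected order
$(q-1)/\gcd(3,q-1)$. On the other hand, the corresponding conjecture of
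King and Robertson for the minimal boundary is false for every prime
power $q\equiv1\bmod 3$. Finally, we obtain exponentially many (in $q$)
non--isomorphic $\tA_2$ groups with the same boundary algebra.
\end{abstract}

\tableofcontents

\section{Introduction.}

The purpose of this paper is to explain where the torsion in the
$K$--theory of the boundary algebra of a triangle building comes from.
Two finite abelian groups are attached to a group $\Gamma$ acting simply
transitively on the vertices of such a building. The first is the
abelianization of $\Gamma$. The second is the torsion subgroup of $K_0$
of the noncommutative quotient of the boundary by $\Gamma$. A relation
between the two was observed experimentally by Robertson and Steger in
\cite{RS00}, and we know of no proof of it in the literature.

In rank one the picture is complete. The crossed product for the action
of a free group of rank $g\geq2$ on its boundary is a Cuntz--Krieger
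algebra (\cf \cite{Spi}). Its $K_0$--group is generated by the classes of
cylinder sets, and the torsion is cyclic of order $g-1$, generated by the
class $[1]$ of the identity (\cf \cite{RobTree}).

In rank two, let $\Gamma$ be an $\tA_2$ group of order $q$, let $\Omega$
be the boundary of its building, and put
$\cA(\Gamma)={\rm C}(\Omega)\rtimes\Gamma$. Robertson and Steger showed
that $\cA(\Gamma)$ is a rank two Cuntz--Krieger algebra \cite{RS99}, and
reduced its $K$--theory to the cokernel of a large integer matrix
\cite{RS01}. They computed this cokernel for all $\tA_2$ groups with
$q=2,3$ and for a selection of groups with $q\leq11$. In contrast with
rank one, there is often torsion which is not accounted for by $[1]$. We
write
$$ \bar T(\Gamma)={\rm Tors}\,
\bigl(K_0(\cA(\Gamma))/\langle[1]\rangle\bigr). $$
Their tables led them to the following prediction (\cite{RS00}, \S 1.1).

\begin{quote}
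(P) \ For a prime $\ell\neq3$, the $\ell$--primary part of
$\bar T(\Gamma)$ is non--zero if and only if that of $\Gab$ is non--zero.
\end{quote}

\noindent They also noticed that, away from $3$, the group
$\bar T(\Gamma)$ is frequently, but not always, a sum of two copies of
$\Gab$. The same computations suggested that $[1]$ always has order
$(q-1)/\gcd(3,q-1)$ (\cite{RS01}, \S 8).

Subsequent work dealt with the rank of $K_0$ and with the class $[1]$.
Robertson \cite{Rob14} proved that the rank is twice the second Betti
number when $\Gamma$ is torsion free. His argument is carried out after
tensoring with $\R$, so that it does not see the torsion. For
$q\not\equiv1\bmod3$, the order of $[1]$ was obtained for groups of Tits
type by Vdovina \cite{Vd} and by King and Robertson \cite{KR}, whose
method covers all Singer invariant presentations. That method uses a
finite group $A_\cT$ attached to the minimal boundary, with a
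distinguished element $\eps$. King and Robertson conjectured that $\eps$
has order $(q-1)/\gcd(3,q-1)$ for all Singer invariant presentations and
all $q$ (\cite{KR}, Remark 3.10).

\medskip

The paper has two parts. The first consists of Sections \ref{S2},
\ref{S3} and \ref{S4}, and applies to arbitrary triangle buildings.

In Proposition \ref{present} we replace the matrix of \cite{RS01} by a
presentation in which each relation involves only the neighborhood of a
single vertex, edge or chamber. Most of these relations appear in
\cite{KR} and \cite{Rob14}. What we need is that they are complete over
$\Z$. Theorem \ref{exact} then gives an exact sequence which relates
$K_0$ to the second integral cohomology of the quotient complex $X$. The
main step is an extension problem. Given compatible invariant
$\Q/\Z$--valued distributions on the two minimal boundaries, we look for
one on $\Omega$ having them as marginals. The obstruction is a class in
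$H_1(X,\Q/\Z)$, and this group vanishes by property (T).

Our main result, Theorem \ref{main}, proves (P) for all $\tA_2$ groups,
in a quantitative form. If the $\ell$--primary part of $\Gab$ has order
$a$, then that of $\bar T(\Gamma)$ has order between $a$ and $a^3$, and
at most $a^2$ when $\ell\nmid q-1$. Each of the three bounds is attained.

The second part (Section \ref{S5}) concerns Singer invariant
presentations, which are called regular and semiregular in \cite{RS00}.
Theorem \ref{double} establishes for them the doubling of $\Gab$, at all
primes not dividing $3(q-1)$. In Theorem \ref{unit} we determine the
orders of $[1]$ and of $\eps$. The first is as predicted by Robertson and
Steger, while the second disproves the conjecture of King and Robertson.
Robertson asked in \cite{Rob14} how much of $\Gamma$ is determined by
$\cA(\Gamma)$. Theorem \ref{many} shows that, for large prime powers
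$q\equiv2\bmod3$, a single algebra is shared by at least $2^{q/3}/(4q^9)$
non--isomorphic torsion free $\tA_2$ groups.

We do not determine the order of $[1]$ for an arbitrary $\tA_2$ group.
This and some other remaining questions are discussed in the last
section.

\subsection{Preliminary notions and notation}

For a finite abelian group $M$, we write $M_\ell$ for the
$\ell$--primary part and $M^\vee=\Hom(M,\Q/\Z)$. We often use the fact
that homomorphisms to $\Q/\Z$ separate the elements of an abelian group.

Throughout, $\Delta$ is a locally finite building of type $\tA_2$ and of
order $q\geq2$, with its complete system of apartments, and
$$ n=q^2+q+1. $$
Vertices have types in $\Z/3$. An edge $e$ is directed from its vertex
$s(e)$ of type $i$ to its vertex $t(e)$ of type $i+1$, so that the edges
of a chamber are cyclically ordered. The $n$ edges leaving a vertex and
the $n$ edges entering it are the points and the lines of a projective
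plane of order $q$, two edges being incident when they lie in a common
chamber.

The {\em boundary} $\Omega$ is the compact totally disconnected space of
equivalence classes of sectors, where two sectors are equivalent if they
have a common subsector. We use two standard facts (\cf \cite{Ron},
Chapter 9). For each vertex $v$, a class $\omega\in\Omega$ contains a
unique sector $[v,\omega)$ based at $v$. For each chamber $c$ and each
$\omega$, some apartment contains both $c$ and a sector of class
$\omega$. Such an apartment contains $[v,\omega)$ for each of its
vertices $v$, and these sectors are translates of one another.

\medskip

By a {\em lattice} we mean a group $\Gamma$ of type rotating
automorphisms of $\Delta$ which acts freely on the vertices, with
finitely many orbits. It then acts freely on the edges, and the
stabilizer of a chamber has order $1$ or $3$. We denote by $V$ and $E$
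the sets of orbits of vertices and edges, and by $\cT$ the set of orbits
of pairs $(c,e)$, where $e$ is an edge of the chamber $c$. Replacing $e$
by the next edge of $c$ defines a permutation $\rho$ of $\cT$ with
$\rho^3=1$. If $\tau$ is the orbit of $(c,e)$, we write
$\tau_0,\tau_1,\tau_2\in E$ for the orbits of the edges of $c$, in cyclic
order starting from $e$. By freeness, the $q+1$ chambers containing a
given edge of $\Delta$ correspond bijectively to the $\tau\in\cT$ for
which $\tau_0$ is the orbit of that edge. We set
$$ \Etor=\{\tau_0:\ \tau\in\cT,\ \rho\tau=\tau\}. $$
Since a finite group of automorphisms of $\Delta$ fixes a point, $\Gamma$
is torsion free if and only if $\Etor$ is empty.

The quotient $X=\Gamma\backslash\Delta$ is a finite cell complex with
vertices $V$, edges $E$, and one $2$--cell for each $\rho$--orbit
$o\subset\cT$. Whether $o$ has three elements or one, its boundary is
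\begin{equation}\label{bdry}
\partial o=\sum_{\tau\in o}\tau_0 .
\end{equation}
The group $\Gamma$ has property (T) (\cite{BHV}, Theorem 5.7.7). Hence
$\Gab$ is finite, and so is its quotient $H_1(X,\Z)$.

\medskip

An {\em $\tA_2$ group} is a lattice with a single orbit of vertices. In
this case $\tau$ is determined by the triple $(\tau_0,\tau_1,\tau_2)$,
the set $\cT\subset E^3$ is a {\em triangle presentation} in the sense of
\cite{CMSZ}, and
$$ \Gamma=\langle\, x\in E\ |\ xyz=1 \text{ for }(x,y,z)\in\cT\,\rangle.
$$
The Cayley graph of this presentation is the $1$--skeleton of $\Delta$.
The set $\Etor$ consists of the generators $x$ with $(x,x,x)\in\cT$, and
\eqref{bdry} gives
\begin{equation}\label{H1X}
H_1(X,\Z)=\Gab/\langle\Etor\rangle, \qquad 3\,\langle\Etor\rangle=0 .
\end{equation}

\section{Boundary algebra and cylinder sets.}\label{S2}

In this section $\Gamma$ is any lattice. We recall the description of
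$K_0(\cA(\Gamma))$ by tiles, and we rewrite it in terms of the clopen
subsets of $\Omega$ attached to edges and chambers.

\subsection{Tiles and $K$--theory}

A {\em tile} is an ordered pair $(c,c')$ of distinct chambers with a
common edge $e_0$, its {\em middle edge}. Its {\em base vertex} is the
vertex $v$ of $c$ opposite to $e_0$, and its cylinder set is
$$ \Omega(c,c')=\{\omega\in\Omega:\ c\cup c'\subset[v,\omega)\}. $$
Let $e_0,e_1,e_2$ be the edges of $c'$ in cyclic order. For $j=1,2$, the
{\em $j$--successors} of $(c,c')$ are the $q^2$ tiles $(c_1,c_1')$ with
$c_1\supset e_j$, $c_1\neq c'$, and base vertex $e_0\cap e_j$. They are
the tiles obtained from $(c,c')$ by a unit translation, within an
apartment, along one of the two sides issuing from $v$. The two successor
relations define the transition matrices of \cite{RS01}.

Let $C(\Gamma)$ be the abelian group generated by the $\Gamma$--orbits of
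tiles, with the relations that each tile equals the sum of its
$1$--successors, and also the sum of its $2$--successors. We use the
following result of Robertson and Steger (\cite{RS99}, Theorem 7.7 and
Remark 6.5; \cite{RS01}, Theorem 2.1, Proposition 4.1, Remark 4.3 and
\S 8).

\begin{thm}\label{RS}
The algebra $\cA(\Gamma)$ has the following properties.
\begin{enumerate}
\item The map which sends a tile $(c,c')$ to the class of the
characteristic function of $\Omega(c,c')$ is an embedding
$C(\Gamma)\to K_0(\cA(\Gamma))$. Its cokernel is free abelian, of the
same rank as $C(\Gamma)$.
\item The groups $K_0(\cA(\Gamma))$ and $K_1(\cA(\Gamma))$ are
isomorphic.
\item The algebra is unital, separable, simple, nuclear and purely
infinite, and satisfies the universal coefficient theorem. By the
Kirchberg--Phillips theorem \cite{Ph}, it is therefore determined by
$(K_0,[1],K_1)$.
\end{enumerate}
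\end{thm}

\subsection{The boundary seen from a chamber}

For an edge $e$ of $\Delta$, consider the clopen sets
$$ \Omega^+(e)=\{\omega:\ e\subset[s(e),\omega)\},\qquad
   \Omega^-(e)=\{\omega:\ e\subset[t(e),\omega)\}. $$
They are pulled back from the two minimal boundaries, that is, from the
points and the lines of the projective plane at infinity. For a chamber
$c$ with edges $e_0,e_1,e_2$ in cyclic order, and indices in $\Z/3$, we
put
$$ \Omega_{ij}(c,e_0)=\Omega^+(e_i)\cap\Omega^-(e_j). $$

\begin{lem}\label{six}
The following statements hold.
\begin{enumerate}
\item For each vertex $v$, the sets $\Omega^+(e)$ with $s(e)=v$ partition
$\Omega$, and so do the sets $\Omega^-(e)$ with $t(e)=v$.
\item Each $\omega$ lies in exactly one of the sets $\Omega^+(e_i)$ and
in exactly one of the sets $\Omega^-(e_j)$, and then $i\neq j$. Moreover,
$\Omega_{i,i-1}(c,e_0)$ is the set of $\omega$ with
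$c\subset[s(e_i),\omega)$.
\item The complement of $\Omega^+(e)$ is the disjoint union of the sets
$\Omega^+(e')$, over the $q+1$ edges $e'$ which follow $e$ in some
chamber. The complement of $\Omega^-(e)$ is the disjoint union of the
sets $\Omega^-(e')$, over the edges $e'$ which precede $e$ in some
chamber.
\item If $(c,c')$ is a tile with middle edge $e$, then
$\Omega(c,c')=\Omega_{12}(c',e)$.
\end{enumerate}
\end{lem}

\Proof {\em 1.} The sector $[v,\omega)$ has exactly one chamber at $v$,
hence exactly one edge leaving $v$ and one edge entering $v$.

{\em 2.} Take an apartment containing $c$ and a sector of class $\omega$.
Its directed edges are translates of three unit vectors
$\vec e_0,\vec e_1,\vec e_2$ with sum zero. Its sectors of class $\omega$
are translates of one of the six cones spanned by $\vec e_i$ and
$-\vec e_j$, with $i\neq j$. For this pair $(i,j)$, we have
$\omega\in\Omega^+(e_k)$ if and only if $k=i$, and
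$\omega\in\Omega^-(e_k)$ if and only if $k=j$. The corner of $c$ at
$s(e_i)$ is spanned by $\vec e_i$ and $-\vec e_{i-1}$, which gives the
last assertion.

{\em 3.} The sets $\Omega^+(e')$ are pairwise disjoint by {\em 1.}, and
disjoint from $\Omega^+(e)$ by {\em 2.} Let $\omega\notin\Omega^+(e)$,
and take an apartment containing $e$ and a sector of class $\omega$. The
edge of $[t(e),\omega)$ which leaves $t(e)$ is not parallel to $e$. It is
therefore one of the two other edges of the apartment leaving $t(e)$, and
both of them follow $e$ in a chamber. The proof for $\Omega^-$ is the
same, with the edges reversed.

{\em 4.} If $\omega\in\Omega(c,c')$, the cone of $\omega$ is spanned by
the two sides of the rhombus $c\cup c'$ at the base vertex $v$. In terms
of the edges $e,e_1,e_2$ of $c'$, these sides are $\vec e_1$ and
$-\vec e_2$. Thus $\omega\in\Omega_{12}(c',e)$.

Conversely, let $\omega\in\Omega_{12}(c',e)$. By {\em 1.} applied at
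$t(e)$, the sets $\Omega_{12}(c'',e)$ are pairwise disjoint as $c''$ runs
over the chambers containing $e$. So $\omega\notin\Omega_{12}(c,e)$. By
{\em 2.} applied to $c'$, we also have
$\omega\notin\Omega^+(e)\cup\Omega^-(e)$. By {\em 2.} applied to $c$, the
only possibility left is $\omega\in\Omega_{21}(c,e)$, which means
$c\subset[v,\omega)$. Let $c''$ be the other chamber of this sector
containing $e$. We have just seen that $\omega\in\Omega_{12}(c'',e)$,
hence $c''=c'$.
\EndProof

\subsection{A local presentation}

\begin{defn}\label{defC}
We denote by $\cC$ the abelian group with generators $\eps$, $f(e)$,
$b(e)$ for $e\in E$, and $u(\tau)$ for $\tau\in\cT$, subject to the
following relations, for all $v\in V$, $e\in E$ and $\tau\in\cT$:
\begin{align}
\sum_{s(e)=v}f(e)&=\eps, & \sum_{t(e)=v}b(e)&=\eps, \label{R1}\\
f(\tau_0)+f(\tau_1)+f(\tau_2)&=\eps, &
b(\tau_0)+b(\tau_1)+b(\tau_2)&=\eps, \label{R2}\\
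f(e)+\sum_{\tau_0=e}f(\tau_1)&=\eps, &
b(e)+\sum_{\tau_0=e}b(\tau_2)&=\eps, \label{R3}
\end{align}
\begin{equation}\label{U1}
u(\tau)-u(\rho\tau)=b(\tau_2)-f(\tau_1),
\end{equation}
\begin{equation}\label{U2}
\sum_{\tau_0=e}u(\tau)=f(e).
\end{equation}
\end{defn}

For an $\tA_2$ group, the relations in the left column are those of
\cite{KR}, \S 3, and \eqref{U1} is found in \cite{Rob14}, \S 3. Summing
\eqref{U1} over the $\tau$ with $\tau_0=e$ and using \eqref{R3}, we
obtain
\begin{equation}\label{defect}
f(e)-\sum_{\tau_0=e}u(\tau)=b(e)-\sum_{\tau_0=e}u(\rho\tau).
\end{equation}
Notice that \eqref{U2} was not used here. Together with \eqref{U2}, this
identity gives
\begin{equation}\label{U3}
\sum_{\tau_0=e}u(\rho\tau)=b(e).
\end{equation}

\begin{prop}\label{present}
There is an isomorphism $\cC\cong C(\Gamma)\subset K_0(\cA(\Gamma))$
which sends $\eps$ to $[1]$.
\end{prop}

\Proof A clopen subset of $\Omega$ defines a class in $K_0(\cA(\Gamma))$.
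This class is additive on disjoint unions and invariant under $\Gamma$.
Send $\eps$, $f(e)$, $b(e)$ to the classes of $\Omega$, $\Omega^+(e)$,
$\Omega^-(e)$, and send $u(\tau)$, where $\tau$ is the orbit of $(c,e)$,
to the class of
$$ \Omega_{02}(c,e)=\{\omega:\ c\subset[s(e),\omega)\}. $$
The relations \eqref{R1}, \eqref{R2}, \eqref{R3} hold by {\em 1.},
{\em 2.}, {\em 3.} of Lemma \ref{six}, and \eqref{U2} holds because
$[s(e),\omega)$ has a unique chamber at $s(e)$. The element $u(\rho\tau)$
is sent to the class of $\Omega_{10}(c,e)$, so that \eqref{U1} follows
from
$$ \Omega^-(e_2)=\Omega_{02}\sqcup\Omega_{12},\qquad
   \Omega^+(e_1)=\Omega_{10}\sqcup\Omega_{12}. $$
We obtain a homomorphism $\beta:\cC\to K_0(\cA(\Gamma))$. It sends the
element
$$ h(\tau):=f(\tau_1)-u(\rho\tau)=b(\tau_2)-u(\tau) $$
to the class of $\Omega_{12}(c,e)$.

We now derive the tile relations inside $\cC$. By \eqref{U2} and
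\eqref{U3},
\begin{equation}\label{h-u}
h(\tau)=\sum_{\tau'_0=\tau_1,\ \tau'\neq\rho\tau}u(\tau')
       =\sum_{\tau'_0=\tau_2,\ \tau'\neq\rho^2\tau}u(\rho\tau').
\end{equation}
By \eqref{R3} and \eqref{U3}, we have
$\sum_{\tau'_0=e}h(\tau')=\eps-f(e)-b(e)$. By \eqref{U1} applied to
$\rho\tau$, and by \eqref{R2}, we also have
$$ u(\rho^2\tau)+h(\tau)=f(\tau_2)-b(\tau_0)+f(\tau_1)
   =\eps-f(\tau_0)-b(\tau_0). $$
Therefore
\begin{equation}\label{u-h}
u(\rho^2\tau)=\sum_{\tau'_0=\tau_0,\ \tau'\neq\tau}h(\tau').
\end{equation}

For a tile $(c,c')$ with middle edge $e$, put $\alpha(c,c')=h(\tau)$,
where $\tau$ is the orbit of $(c',e)$. For a chamber $c$ with a vertex
$v$, write $u(c,v)$ for the generator $u$ attached to $c$ and its edge
leaving $v$. Then \eqref{u-h} says that $u(c,v)$ is the sum of the
$\alpha(c,c')$ over the $q$ tiles $(c,c')$ with base vertex $v$. The two
identities \eqref{h-u} say that, for $j=1,2$,
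$$ \alpha(c,c')=\sum_{c_1\supset e_j,\ c_1\neq c'}u(c_1,e\cap e_j), $$
where $e,e_1,e_2$ are the edges of $c'$. Thus $\alpha(c,c')$ is the sum
of the values of $\alpha$ on the $j$--successors of $(c,c')$, and
$\alpha$ defines a homomorphism $C(\Gamma)\to\cC$.

The image of $\alpha$ contains every $u(\tau)$ by \eqref{u-h}. It then
contains $f(e)$, $b(e)$ and $\eps$ by \eqref{U2}, \eqref{U3} and
\eqref{R1}, so that $\alpha$ is surjective. By {\em 4.} of Lemma
\ref{six}, the composite $\beta\alpha$ is the embedding of Theorem
\ref{RS}. Hence $\alpha$ is an isomorphism, and $\beta$ identifies $\cC$
with $C(\Gamma)$.
\EndProof

\section{Minimal boundaries and cohomology.}\label{S3}

We now separate the generators of $\cC$ attached to edges from those
attached to chambers. The former span a finite subgroup, and the latter
account for the second cohomology of $X$. In Theorem \ref{exact} we show
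that the chambers impose no further relations on the edges, apart from an
evident one caused by elements of order $3$.

\subsection{The exact sequence}

\begin{defn}\label{defAB}
Let $A^+$ be the abelian group generated by $\eps$ and the $f(e)$, with
the relations in the left column of \eqref{R1}--\eqref{R3}. Let $A^-$ be
generated by $\eps$ and the $b(e)$, with the relations in the right
column. Let $B$ be generated by $\eps$, the $f(e)$ and the $b(e)$, with
the relations in both columns, together with
\begin{equation}\label{R4}
f(e)=b(e)\qquad\text{for } e\in\Etor .
\end{equation}
\end{defn}

For an $\tA_2$ group, $A^+$ is the group $A_\cT$ of \cite{KR}, where its
finiteness is deduced from property (T). Relation \eqref{R4} is
\eqref{U1} at a fixed point of $\rho$, so that there is a natural map
$B\to\cC$.

\begin{lem}\label{finite}
For every lattice, the groups $A^+$, $A^-$ and $B$ are finite.
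\end{lem}

\Proof It is enough to show that every homomorphism $A^\pm\to\R$
vanishes. We treat $A^+$, the other case being symmetric, and we denote
the values of the homomorphism by $m$ and $f(e)$. Summing \eqref{R1}
gives $\sum_ef(e)=m\,\#V$, while summing \eqref{R3} gives
$(q+2)\sum_ef(e)=nm\,\#V$. Hence $m=0$.

A real function with sum zero on the points of a projective plane of
order $q$ has the property that the sum of the squares of its line sums
is $q$ times the sum of the squares of its values. We apply this to $f$
on the edges leaving $v$. By \eqref{R3}, the line sums are the numbers
$-f(e)$ with $t(e)=v$, so that
$$ \sum_{t(e)=v}f(e)^2=q\sum_{s(e)=v}f(e)^2 . $$
Summing over $v$ gives $f=0$.
\EndProof

\begin{thm}\label{exact}
For every lattice $\Gamma$ there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow B\longrightarrow\cC\longrightarrow H^2(X,\Z)
\longrightarrow0 .
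\end{equation}
\end{thm}

\Proof If we set $\eps=f(e)=b(e)=0$ in Definition \ref{defC}, we are left
with generators $u(\tau)=u(\rho\tau)$ and relations
$\sum_{\tau_0=e}u(\tau)=0$. By \eqref{bdry}, this is the group of
cellular $2$--cochains of $X$ modulo coboundaries. Thus the cokernel of
$B\to\cC$ is $H^2(X,\Z)$.

To prove injectivity, we show that every homomorphism $B\to\Q/\Z$ factors
through $\cC$. Let $m$, $f(e)$, $b(e)$ be its values on the generators.
We have to find a function $u:\cT\to\Q/\Z$ satisfying \eqref{U1} and
\eqref{U2}.

We first solve \eqref{U1}, separately on each $\rho$--orbit. On an orbit
with three elements, the right hand sides of the three equations have sum
$m-m=0$ by \eqref{R2}, so that a solution exists. On an orbit with one
element, the right hand side vanishes by \eqref{R4}. Let $u_0$ be a
solution, and consider the $1$--chain $w$ on $X$, with coefficients in
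$\Q/\Z$, which measures the failure of \eqref{U2}. By \eqref{defect}, it
has the two expressions
$$ w(e)=f(e)-\sum_{\tau_0=e}u_0(\tau)
       =b(e)-\sum_{\tau_0=e}u_0(\rho\tau). $$
Let $v\in V$. We use the first expression for the edges leaving $v$, and
the second for the edges entering $v$. By \eqref{R1} we obtain
$$ \sum_{s(e)=v}w(e)=m-\sum_{s(\tau_0)=v}u_0(\tau),\qquad
   \sum_{t(e)=v}w(e)=m-\sum_{t(\tau_0)=v}u_0(\rho\tau). $$
These are equal, because $\rho$ maps the set of $\tau$ with $t(\tau_0)=v$
bijectively to the set of $\tau$ with $s(\tau_0)=v$. Thus $w$ is a cycle.

Since $H_1(X,\Z)$ is finite and $H_0(X,\Z)$ is free, the universal
coefficient theorem gives
$$ H_1(X,\Q/\Z)=H_1(X,\Z)\otimes\Q/\Z=0 . $$
So $w$ is a boundary. By \eqref{bdry}, this means that there is a
$\rho$--invariant function $y:\cT\to\Q/\Z$ with
$w(e)=\sum_{\tau_0=e}y(\tau)$ for all $e$. The function $u=u_0+y$
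satisfies both \eqref{U1} and \eqref{U2}.
\EndProof

\begin{cor}\label{Kgroups}
For every lattice, $K_0(\cA(\Gamma))\cong K_1(\cA(\Gamma))\cong
\Z^{2r}\oplus T$, where $r=\chi(X)-1$ and $T$ is an extension
\begin{equation}\label{seqT}
0\longrightarrow B\longrightarrow T\longrightarrow H_1(X,\Z)^\vee
\longrightarrow0 .
\end{equation}
The class $[1]$ is the element $\eps$ of $B$.
\end{cor}

\Proof Since $B$ is finite, the torsion subgroup of $\cC$ is the preimage
of the torsion subgroup of $H^2(X,\Z)$, and the latter is
${\rm Ext}(H_1(X,\Z),\Z)=H_1(X,\Z)^\vee$. The rank of $H^2(X,\Z)$ is
$\chi(X)-1$. We conclude by Proposition \ref{present} and Theorem
\ref{RS}.
\EndProof

For torsion free $\tA_2$ groups, the value of $r$ is the theorem of
\cite{Rob14}.

\subsection{Lower bounds for the class of the identity}

By Corollary \ref{Kgroups}, a solution of \eqref{R1}--\eqref{R3} and
\eqref{R4} in $\Q/\Z$ gives a lower bound for the order of $[1]$. The
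constant solution
\begin{equation}\label{const}
f(e)=b(e)=\frac1{q-1},\qquad \eps=\frac3{q-1}
\end{equation}
recovers the result of \cite{RS01} that this order is a multiple of
$(q-1)/\gcd(3,q-1)$. For type preserving groups the denominator can be
removed.

\begin{prop}\label{typepres}
If a lattice $\Gamma$ preserves types, then $q-1$ divides the order of
$[1]$.
\end{prop}

\Proof Here $\Etor$ is empty. For $e\in E$ with $s(e)$ of type $i$, put
$$ f(e)=\frac{q^i}{q^3-1},\qquad b(e)=\frac{q^{2i}}{q^3-1}. $$
As elements of $\Q/\Z$, these depend only on $i$ modulo $3$. Since
$1+(q+1)q=n$, the left hand side of each of the relations
\eqref{R1}--\eqref{R3} has the form $nq^j/(q^3-1)=q^j/(q-1)$, which
equals $1/(q-1)$ in $\Q/\Z$.
\EndProof

\section{Torsion and abelianization.}\label{S4}

In this section $\Gamma$ is an $\tA_2$ group. We put
$\bar A^\pm=A^\pm/\langle\eps\rangle$. Once $\eps=0$, the relations
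\eqref{R2} are the defining relations of $\Gab$. Thus {\em both
$\bar A^+$ and $\bar A^-$ are quotients of $\Gab$}. Together with
\eqref{seqT}, this exhibits three contributions of the abelianization to
the torsion of $K_0$.

To describe the two quotients, consider the operators on functions on $E$
given by
$$ (L\phi)(x)=\sum_{\tau_0=x}\phi(\tau_1),\qquad
   (L^*\phi)(x)=\sum_{\tau_0=x}\phi(\tau_2). $$
Fix a prime $\ell$, and regard $Z=(\Gab^\vee)_\ell$ as a group of
functions on $E$. The duals of $\bar A^+_\ell$ and $\bar A^-_\ell$ are
the subgroups
\begin{equation}\label{Zpm}
\begin{aligned}
Z^+&=\{\phi\in Z:\ \textstyle\sum_x\phi(x)=0,\ (1+L)\phi=0\},\\
Z^-&=\{\phi\in Z:\ \textstyle\sum_x\phi(x)=0,\ (1+L^*)\phi=0\}.
\end{aligned}
\end{equation}
Summing $\phi(\tau_0)+\phi(\tau_1)+\phi(\tau_2)=0$ over the $q+1$ triples
with $\tau_0=x$, we find
\begin{equation}\label{lap}
(1+L)\phi+(1+L^*)\phi=-(q-1)\phi\qquad\text{for }\phi\in Z .
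\end{equation}

\begin{thm}\label{main}
Let $\Gamma$ be an $\tA_2$ group of order $q$, and let $\ell\neq3$ be a
prime. Then the following holds.
\begin{enumerate}
\item There is an exact sequence
\begin{equation}\label{seqbar}
0\longrightarrow\bar A^+_\ell\oplus\bar A^-_\ell\longrightarrow
\bar T(\Gamma)_\ell\longrightarrow(\Gab^\vee)_\ell\longrightarrow0 .
\end{equation}
\item If $a$ is the order of $(\Gab)_\ell$, then
$a\leq\#\bar T(\Gamma)_\ell\leq a^3$. In particular,
$\bar T(\Gamma)_\ell\neq0$ if and only if $(\Gab)_\ell\neq0$.
\item If $\ell$ does not divide $q-1$, then
$\#\bar T(\Gamma)_\ell\leq a^2$.
\end{enumerate}
When $\Gamma$ is torsion free, the same statements hold for $\ell=3$.
\end{thm}

\Proof {\em 1.} Since $[1]=\eps$ lies in $B$, we have
$\bar T(\Gamma)=T/\langle\eps\rangle$, and \eqref{seqT} gives
$$ 0\longrightarrow B/\langle\eps\rangle\longrightarrow\bar T(\Gamma)
\longrightarrow H_1(X,\Z)^\vee\longrightarrow0 . $$
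The group $B/\langle\eps\rangle$ is the quotient of
$\bar A^+\oplus\bar A^-$ by the elements $(f(x),-b(x))$ with $x\in\Etor$.
These are killed by $3$, because $(x,x,x)\in\cT$. By \eqref{H1X}, the
kernel of $\Gab\to H_1(X,\Z)$ is killed by $3$ as well. Taking
$\ell$--primary parts gives \eqref{seqbar}. If $\Gamma$ is torsion free,
then $\Etor$ is empty and no restriction on $\ell$ is needed.

{\em 2.} This follows from {\em 1.}, since $\bar A^\pm_\ell$ are
quotients of $(\Gab)_\ell$.

{\em 3.} By \eqref{Zpm} and \eqref{lap}, the group $Z^+\cap Z^-$ is
killed by $q-1$, hence it is zero. Therefore $\#Z^+\cdot\#Z^-\leq\#Z=a$.
\EndProof

\begin{rem}{\em
The tables of \cite{RS00} show that the bounds are sharp, already for
$\ell=2$. The group B.2, with $q=2$, has $a=4$ and
$\#\bar T(\Gamma)_2=a$. The group A.1, with $q=2$, has $a=8$ and
$\#\bar T(\Gamma)_2=a^2$. The group Semiregular 2, with $q=11$, has $a=8$
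and $\#\bar T(\Gamma)_2=a^3$. The prime $3$ must be excluded in general,
since the group B.3 has $\Gab=\Z/3$ and torsion free $K_0$. The proof
shows that this exception is entirely due to the generators of order
$3$.}
\end{rem}

\section{Singer invariant presentations.}\label{S5}

We apply the preceding results to the $\tA_2$ groups whose presentation
has a cyclic symmetry of order $n$. The symmetry makes all the groups in
\eqref{seq} into modules over a commutative group ring. This allows us to
split the sequence \eqref{seqbar}, to compute the class of the identity,
and in many cases to identify the algebra.

\subsection{Difference sets}

Let $q$ be a prime power, and identify the points of the projective plane
over $\F_q$ with the Singer group $\F_{q^3}^*/\F_q^*\cong\Z/n$. A line
$D\subset\Z/n$ is a {\em difference set}: every non--zero element of
$\Z/n$ is a difference of two elements of $D$ in exactly one way. A
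triangle presentation over this plane, with $E=\Z/n$, is {\em Singer
invariant} if it is invariant under translations.

These presentations were classified in \cite{CMSZ}, Part I, \S 5. They
are the sets
\begin{equation}\label{singerT}
\cT=\{(x,\ x+d,\ x+d+\sigma d):\ x\in\Z/n,\ d\in D\},
\end{equation}
where $D$ is a line with $qD=D$, and $\sigma$ is a permutation of $D$
which acts on each orbit $\{d,qd,q^2d\}$ as multiplication either by $q$
or by $q^2$. The elements of trace zero form one such line. Taking this
line and $\sigma=q$ throughout, one obtains the group of Tits type. If
$0\in D$ then $\Etor=E$, and otherwise $\Gamma$ is torsion free.

Let $R=\Z[z]/(z^n-1)$ be the group ring of $\Z/n$. Sending the generator
$x$ to $z^x$ gives
\begin{equation}\label{RI}
\Gab=R/I,\qquad I=\bigl(1+z^d+z^{d+\sigma d}:\ d\in D\bigr).
\end{equation}

\begin{lem}\label{mod3}
Suppose that $q\equiv1\bmod3$, which is equivalent to $3\mid n$. Let
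$\delta\in\Z/3$ be the residue of $\sum_{d\in D}d$.
\begin{enumerate}
\item The integer $k=n/3$ is prime to $3$, and $D$ meets every residue
class modulo $3$.
\item We have $\delta\neq0$ if and only if $0\in D$.
\item The three lines $D$, $D+k$, $D+2k$ are stable under multiplication
by $q$, and exactly two of them contain $0$.
\end{enumerate}
\end{lem}

\Proof {\em 1.} We have $n\equiv3\bmod9$. Let $n_j$ be the number of
elements of $D$ congruent to $j$ modulo $3$. Then $\sum n_j=q+1$, and
counting the differences divisible by $3$ gives $\sum n_j^2=q+k$. If some
$n_j$ were zero, we would have $q+k\geq(q+1)^2/2$, which simplifies to
$(q-1)^2\leq0$.

{\em 2.} and {\em 3.} Since $\gcd(q-1,n)=3$, the fixed points of
multiplication by $q$ are $0,k,2k$. The other orbits have three elements
and sum zero. As $\#D\equiv2\bmod3$, the line $D$ contains exactly two of
the fixed points, and $\delta$ is the residue of their sum. Both
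statements follow.
\EndProof

\subsection{Doubling of the abelianization}

\begin{thm}\label{double}
Let $\Gamma$ have a Singer invariant presentation. Then the sequence
\eqref{seqbar} splits for every prime $\ell\neq3$. If $\ell$ does not
divide $3(q-1)$, then
$$ \bar T(\Gamma)_\ell\cong(\Gab)_\ell\oplus(\Gab)_\ell . $$
\end{thm}

\Proof Translations permute the generators and the relations of $\cC$, so
that \eqref{seq} and \eqref{seqbar} are sequences of $R$--modules. The
groups $\bar A^\pm$ are quotients of $R/I$, hence they are killed by $I$.
The action on $H^2(X,\Z)$ is induced by the permutation of the basis of
cochains, and is therefore contragredient to the action on homology. Thus
the last term of \eqref{seqbar} is killed by the ideal $I^*$ obtained
from $I$ by $z\mapsto z^{-1}$.

We claim that no maximal ideal of $R$ of residue characteristic $\ell$
contains $I+I^*$. Otherwise, let $\zeta$ be the image of $z$ in the
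residue field, and for $d\in D$ put $x=\zeta^d$, $y=\zeta^{d+\sigma d}$.
The equations $1+x+y=0$ and $1+x^{-1}+y^{-1}=0$ give $xy=1$ and
$x^2+x+1=0$. As $\ell\neq3$, every $\zeta^d$ is a primitive cube root of
unity. Since $1$ is a difference of two elements of $D$, the element
$\zeta$ has order $3$. Then $3\mid n$ and no element of $D$ is divisible
by $3$, in contradiction with Lemma \ref{mod3}.

Let $\ell^j$ kill $\bar T(\Gamma)_\ell$. By the claim, there is
$\theta\in I$ with $1-\theta\in I^*+\ell^jR$. Multiplication by $\theta$
on $\bar T(\Gamma)_\ell$ kills the first term of \eqref{seqbar} and
induces the identity on the last term. It therefore gives a splitting.

Now suppose that $\ell\nmid3(q-1)$, and let $\phi\in Z$. Summing the
relation $\phi(\tau_0)+\phi(\tau_1)+\phi(\tau_2)=0$ over the translates
of one triple gives $3\sum_x\phi(x)=0$, hence $\sum_x\phi(x)=0$. We have
$$ (L\phi)(x)=\sum_{d\in D}\phi(x+d),\qquad
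   (L^*\phi)(x)=\sum_{d\in D}\phi(x-d), $$
because $d+\sigma d=-\sigma^2d$. Thus $L$ and $L^*$ commute and preserve
$Z$, and the difference set property gives $LL^*\phi=q\phi$. Together
with \eqref{lap}, this yields $(1+L)(1+L^*)\phi=0$, so that
$(1+L^*)\phi\in Z^+$ and $(1+L)\phi\in Z^-$. Since $q-1$ is invertible on
$Z$, the identity \eqref{lap} shows that $Z=Z^+\oplus Z^-$. Dually,
$\bar A^+_\ell\oplus\bar A^-_\ell\cong(\Gab)_\ell$.
\EndProof

\subsection{The class of the identity}

The two parts of the next theorem are known for $q\not\equiv1\bmod3$
(\cite{KR}, \S\S 3 and 5). For $q\equiv1\bmod3$ the minimal boundary and
the full boundary behave differently, and the difference is exactly the
relation \eqref{R4}.

\begin{thm}\label{unit}
Let $\Gamma$ have a Singer invariant presentation $\cT$ of order $q$.
\begin{enumerate}
\item The class $[1]\in K_0(\cA(\Gamma))$ has order $(q-1)/\gcd(3,q-1)$.
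\item The element $\eps$ of $A^+=A_\cT$ has order $(q-1)/3$ if
$q\equiv1\bmod3$ and $\Gamma$ is torsion free. In all other cases it has
order $q-1$.
\end{enumerate}
In particular, the conjecture in Remark 3.10 of \cite{KR} fails for every
prime power $q\equiv1\bmod3$.
\end{thm}

\Proof We begin as in \cite{KR}. Summing \eqref{R2} over the translates
of one triple gives $3\eps=n\eps$ in $A^+$, and summing \eqref{R3} over
$E$ gives $(q+2)\eps=n\eps$. Hence $(q-1)\eps=0$ in $A^+$ and in $B$. By
\eqref{const}, the order of $\eps$ in either group is a multiple of
$(q-1)/\gcd(3,q-1)$. This settles the case $q\not\equiv1\bmod3$.

Let $q\equiv1\bmod3$. We have to decide whether $\frac{q-1}3\,\eps$,
which is killed by $3$, vanishes. It suffices to test this on
homomorphisms to the $3$--primary part of $\Q/\Z$. Take such a
homomorphism on $A^+$, with values $m$ and $f(x)$. We may average it over
the translations by multiples of $3$, since their number $k$ is prime to
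$3$, and this does not change $m$. Then $f(x)$ depends only on $x$ modulo
$3$.

Modulo $3$, the triples \eqref{singerT} are $(x,x+d,x+2d)$, and $d$ takes
all three values by Lemma \ref{mod3}. Thus \eqref{R2} is equivalent to
$3f(x)=m$ for all $x$, together with $f(0)+f(1)+f(2)=m$. In other words,
$$ f(x)=\mu+x\eta,\qquad 3\mu=m,\qquad 3\eta=0 . $$
Since $3\mid q+2$, relation \eqref{R3} reads
$(q+2)\mu+\delta\eta=3\mu$, that is,
\begin{equation}\label{slopef}
\frac{q-1}3\,m=(q-1)\mu=-\delta\eta .
\end{equation}
Relation \eqref{R1} reads $(n-3)\mu=(q+2)(q-1)\mu=0$, and is a
consequence of \eqref{slopef}.

If $\Gamma$ is torsion free, then $\delta=0$ by Lemma \ref{mod3}. By
\eqref{slopef}, we have $\frac{q-1}3\,\eps=0$ in $A^+$, hence also in
$B$.

Suppose now that $\Gamma$ has torsion, so that $\delta=\pm1$. The choice
$$ \mu=\frac1{3(q-1)},\qquad\eta=-\frac{\delta}3 $$
satisfies \eqref{slopef}. By the calculation above, it defines a
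homomorphism $A^+\to\Q/\Z$ with $m=1/(q-1)$, which proves {\em 2.}

For {\em 1.}, take a $3$--primary homomorphism on $B$ and average it as
before. Since $\Etor=E$, relation \eqref{R4} gives
$b(x)=f(x)=\mu+x\eta$. As $\tau_2\equiv x+2d$, the relation in the right
column of \eqref{R3} reads $(q-1)\mu=-2\delta\eta$. Comparing with
\eqref{slopef}, we get $\delta\eta=0$, and so $\frac{q-1}3\,\eps=0$ in
$B$. Part {\em 1.} now follows from Corollary \ref{Kgroups}.

Finally, presentations with torsion exist for every prime power
$q\equiv1\bmod3$, by {\em 3.} of Lemma \ref{mod3}.
\EndProof

\begin{ex}{\em
The smallest counterexample can be checked by hand. Let $q=4$, $n=21$,
$D=\{0,10,13,14,19\}$, and let $\cT$ consist of the triples
$(x,x+d,x+5d)$ with $d\in D$. The function $f(x)=1+3x$, with values in
$\Z/9$, has sum $3$ on every triple. Moreover,
$$ \sum_xf(x)=651\equiv3,\qquad
   f(x)+\sum_{d\in D}f(x+d)=174+18x\equiv3\pmod 9 . $$
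Thus $\eps\neq0$ in $A_\cT$, while the conjectured order is $1$.}
\end{ex}

\begin{rem}{\em
When $q\equiv1\bmod3$, Theorem \ref{unit} and Proposition \ref{typepres}
show that the order of $[1]$ increases on passing from $\Gamma$ to its
type preserving subgroup of index $3$. In particular, the formula
$(q-1)/\gcd(3,q-1)$ does not extend from $\tA_2$ groups to arbitrary
torsion free lattices.}
\end{rem}

\subsection{Groups with the same boundary algebra}

Every $\tA_2$ group maps onto $\Z/3$ by sending each generator to $1$. We
first compute the $K$--theory when this is the whole abelianization, and
then show that this is the typical situation for \eqref{singerT}.

\begin{prop}\label{minimal}
Let $\Gamma$ be a torsion free $\tA_2$ group of order $q\equiv2\bmod3$,
with $\Gab\cong\Z/3$. Then
$$ K_0(\cA(\Gamma))\cong K_1(\cA(\Gamma))\cong
   \Z^{2(q-2)n/3}\oplus\Z/(q-1)\oplus\Z/3, $$
and $[1]$ generates the summand $\Z/(q-1)$. In particular, $\cA(\Gamma)$
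depends only on $q$.
\end{prop}

\Proof Consider a homomorphism $A^+\to\Q/\Z$ with values $m$ and $f(x)$,
and choose $\mu$ with $3\mu=m$. By \eqref{R2}, the function $f-\mu$
defines a character of $\Gab$, so that $f$ is constant. Hence all the
generators $f(x)$ of $A^+$ are equal. The relations then reduce to
$\eps=3f(x)$ and $(q-1)f(x)=0$. Since $3\nmid q-1$, the group $A^+$ is
cyclic of order $q-1$, generated by $\eps$. The same holds for $A^-$, and
hence for $B$. We have $H_1(X,\Z)=\Z/3$, so that \eqref{seqT} splits.
Finally, $\chi(X)-1=(q+1)n/3-n=(q-2)n/3$. The last assertion follows from
Theorem \ref{RS}.
\EndProof

Let $q\equiv2\bmod3$ be a prime power, and fix a line $D$ with $qD=D$.
Now $n$ is prime to $6(q-1)$, and the only fixed point of multiplication
by $q$ is $0$. As $3\mid\#D$, we have $0\notin D$. Thus there are
$2^{(q+1)/3}$ choices of $\sigma$ in \eqref{singerT}, and the
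corresponding groups $\Gamma_\sigma$ are torsion free. Symmetric triangle
presentations were used by Lou\'e \cite{Loue} to produce exotic lattices
of arbitrarily large order.

\begin{thm}\label{many}
Let $q\equiv2\bmod3$ be a prime power.
\begin{enumerate}
\item The proportion of those $\sigma$ for which the abelianization of
$\Gamma_\sigma$ is not $\Z/3$ is at most
$n\log_2(3q+3)\cdot2^{-(q-1)/6}$.
\item If $q$ is large enough, there are at least $2^{q/3}/(4q^9)$
pairwise non--isomorphic torsion free $\tA_2$ groups of order $q$ whose
boundary algebras are all isomorphic.
\end{enumerate}
\end{thm}

\Proof {\em 1.} Let $I_\sigma$ be the ideal \eqref{RI}, and put
$g(z)=\sum_{d\in D}z^d$. The sum of the generators of $I_\sigma$ is
$$ \Lambda=q+1+g(z)+g(z^{-1}), $$
which does not depend on $\sigma$. We have $\Lambda(1)=3q+3$. At a
complex $n$--th root of unity $\xi\neq1$ we have $|g(\xi)|^2=q$, hence
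$0<\Lambda(\xi)=|1+g(\xi)|^2\leq3q+3$. The ring $R/(\Lambda)$ is
therefore finite, of order $\prod_\xi\Lambda(\xi)\leq(3q+3)^n$, and it
has at most $n\log_2(3q+3)$ maximal ideals.

Suppose that every maximal ideal containing $I_\sigma$ contains $z-1$.
Then $R/I_\sigma$ is local, with maximal ideal $(3,z-1)$. Since
$3\nmid n$, the element $1+z+\cdots+z^{n-1}$ is a unit in this ring. So
$z=1$ there, and $R/I_\sigma=\Z/3$.

It remains to fix a maximal ideal $\mathfrak m$ containing $\Lambda$ but
not $z-1$, and to bound the proportion of $\sigma$ with
$I_\sigma\subset\mathfrak m$. Let $\zeta\neq1$ be the image of $z$ in
$R/\mathfrak m$. The elements $d\in D$ with $\zeta^d=1$ lie in a subgroup
of $\Z/n$ of index at least $5$. If there are $j$ of them, the difference
set property gives $j(j-1)<n/5<(q+1)^2/4$, so that $j<(q+3)/2$. Hence $D$
contains at least $(q-1)/6$ orbits $\{d,qd,q^2d\}$ with $\zeta^d\neq1$.
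For such an orbit, the two elements
$$ 1+z^d+z^{d+qd},\qquad 1+z^d+z^{d+q^2d} $$
cannot both lie in $\mathfrak m$, since this would give
$\zeta^{dq(q-1)}=1$, while $q(q-1)$ is prime to $n$. So the condition
$I_\sigma\subset\mathfrak m$ leaves at most one choice of $\sigma$ on
each of these orbits, and the proportion is at most $2^{-(q-1)/6}$.

{\em 2.} By {\em 1.} and Proposition \ref{minimal}, for large $q$ at
least half of the $\sigma$ give the same algebra. We show that each
isomorphism class of groups contains at most $2q^9$ of the
$\Gamma_\sigma$.

We use the rigidity theorem of Kramer and Weiss \cite{KW}: a
quasi--isometry between two thick $\tA_2$ buildings is at bounded
distance from a unique isometry, after rescaling. Such an isometry
respects the branching locus, and is therefore simplicial. An isomorphism
$\psi:\Gamma_\sigma\to\Gamma_{\sigma'}$ thus induces an isomorphism of
the buildings, which is equivariant by uniqueness. After composing $\psi$
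with an inner automorphism, we may assume that it sends the vertex $1$ to
the vertex $1$. It then agrees with $\psi$ on all vertices.

The link of the vertex $1$ has as vertices the generators and their
inverses. As a labelled graph it depends only on $D$, and it is the
incidence graph of the plane over $\F_q$. So $\psi$ induces an
automorphism of this graph. For fixed $\sigma$, this automorphism
determines which products of three generators of $\Gamma_{\sigma'}$ are
trivial, hence it determines $\sigma'$. The number of automorphisms of
the graph is $2\,\#{\rm P\Gamma L}(3,\F_q)\leq2q^9$.
\EndProof

\section{Further questions on boundary algebras.}\label{S6}

We close with three questions which our results leave open.

\bigskip

\noindent{\it (i) The order of the identity.}
Corollary \ref{Kgroups} reduces the conjecture of \cite{RS01} on the
order of $[1]$ to a statement about the finite group $B$. For an $\tA_2$
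group one has $(q^2-1)\eps=0$ (\cf \cite{RS01}, \cite{KR}). Moreover, if
$\ell\neq3$ does not divide $\#\Gab$, then every $\ell$--primary solution
$f$ of \eqref{R2} is constant, and $q-1$ kills $A^+_\ell$. A failure of
the conjecture at a prime $\ell\neq3$ would therefore require $\ell$ to
divide both $q+1$ and $\#\Gab$. We are not able to exclude this.

\bigskip

\noindent{\it (ii) Several orbits of vertices.}
For an arbitrary torsion free lattice, \eqref{seqT} still shows that
every prime dividing $\#\Gab$ occurs in $\bar T(\Gamma)$. Our proof of
the converse uses the fact that $X$ has one vertex. In general a solution
of \eqref{R1}--\eqref{R3} with $\eps=0$ might be the coboundary of a
function on $V$, and we do not know which primes can arise in this way.

\bigskip

\noindent{\it (iii) Higher rank.}
For buildings of type $\tA_r$ with $r\geq3$ there are partial flag
boundaries between the minimal ones and $\Omega$. One may expect
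\eqref{seq} to be replaced by a filtration, with obstructions in the
homology of $\Gamma$ with coefficients in generalized Steinberg modules.
It would be interesting to know whether the torsion primes are still
governed by the integral homology of $\Gamma$.

\end{document}
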